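\documentclass[10pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2.5cm, bottom=2.5cm, left=3.1cm, right=3.1cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\spinc}{$\mathrm{spin}^c$}

\title{Characterising slopes of hyperbolic knots via Poincar\'e series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
McCoy proved that a hyperbolic knot in $S^3$ is determined by its $p/q$-surgery for all but finitely many slopes $p/q$ with $q\geq 3$. We give a simpler proof. The difficult step is to show that such a surgery determines the genus of a knot once $|p|$ is large. We deduce this from a single formula for the Poincar\'e series of the Heegaard Floer homology of a surgery, using the fact that its coefficients are non-negative.
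\end{abstract}
\maketitle

\section{Introduction}
A slope $p/q\in\Q$ is {\em characterising} for a knot $K\subseteq S^3$ if every knot $K'\subseteq S^3$ with $S^3_{K'}(p/q)\cong S^3_K(p/q)$ is isotopic to $K$.\footnote{Here $S^3_K(p/q)$ is the result of $p/q$-surgery on $K$, and $\cong$ means homeomorphic by an orientation-preserving map.} All slopes are characterising for the unknot \cite{KMOS}, the trefoils and the figure-eight knot \cite{OStrefoil}. On the other hand, Baker and Motegi found hyperbolic knots for which infinitely many integers fail to be characterising \cite{BM}. Lackenby proved that a slope is characterising for a given hyperbolic knot as soon as its denominator is large \cite{LackenbyChar}, and McCoy improved this as follows \cite[Theorem~2]{McCoyHyp}.

\begin{thm}[McCoy]\label{thm:main}
Let $K\subseteq S^3$ be a hyperbolic knot. Then all but finitely many slopes $p/q$ with $|q|\geq 3$ are characterising for $K$.
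\end{thm}

The aim of this paper is to give a simpler proof of Theorem~\ref{thm:main}. We keep McCoy's strategy, which has its origins in work of Ni and Zhang on torus knots \cite{NiZhang}. If $K'$ shares its $p/q$-surgery with $K$, then hyperbolic geometry identifies the two knots provided that either $q$ or $|p|/g(K')$ is large. The problem is therefore to control the genus of the unknown knot $K'$ when $q$ is fixed.

\begin{thm}\label{thm:genus}
Let $K\subseteq S^3$ be a non-trivial knot and let $q\geq 3$. There is a constant $p_0(K,q)$ such that if $p$ is coprime to $q$, $|p|\geq p_0(K,q)$ and $S^3_{K'}(p/q)\cong S^3_K(p/q)$, then $g(K')=g(K)$.
\end{thm}

This too is due to McCoy, who obtained an explicit constant \cite[Theorem~1.7]{McCoyTorus}. It is quoted both in \cite{McCoyHyp} and in the later extension of Theorem~\ref{thm:main} to all knots \cite{McCoyAll}. The proof in \cite{McCoyTorus} first matches up the two labellings of the \spinc-structures on the surgered manifold. This rests on congruences for the $d$-invariants of lens spaces, proved by induction, and on a division of the possible affine relabellings into three types. The towers and the reduced parts of Heegaard Floer homology are then compared separately, the latter by examining gradings in three consecutive \spinc-structures.

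We prove Theorem~\ref{thm:genus} directly from the mapping cone formula. We borrow from \cite{McCoyTorus} the plan of matching the labels and then using three consecutive ones, but we record only Poincar\'e series. The series of a surgery is that of a lens space plus a finite sum with non-negative coefficients (Lemma~\ref{lem:series}), and this sum accounts for the towers and the reduced parts at once. Non-negativity means that only a bounded number of labels have to be matched, and for these it is enough to observe that a small rational number with bounded denominator is zero. Thus we need neither the congruences nor the affine structure of the labelling. The theorem then follows by evaluating one identity at $t=1$ and at $t=2$. We do not keep track of the constant $p_0$, since Theorem~\ref{thm:main} does not require it.

The geometric part of the proof is included in full, but its ideas are not new. In place of the compactness argument of \cite{LackenbyChar, McCoyHyp}, we use the uniform Dehn filling theorem of Hodgson and Kerckhoff. Estimates of this kind were applied to characterising slopes with large denominator by Wakelin \cite{Wakelin}; see also \cite{KegelSchmalian}. We do not consider half-integer slopes or the additional results on $L$-space knots in \cite{McCoyHyp}.

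\section{The proof}
Slopes $p/q$ are written in lowest terms with $q>0$, and $U$ denotes the unknot. Floer homology is taken with coefficients in $\Z/2\Z$. If $H$ is a $\Q$-graded vector space which is finite-dimensional in each grading, then its {\em Poincar\'e series} is the formal sum $P(H)=\sum_d (\dim H_d)\,t^d$. We write $H[c]$ for $H$ with all gradings raised by $c$.

\subsection{The Poincar\'e series of a surgery}
We begin by listing the standard facts that we need; \cite{Gainullin} is a convenient reference for the mapping cone. Let $C=CFK^\infty(K)$, with filtration coordinates $(x,y)$, and for $s\in\Z$ put
\[
A_s=H_*(C\{x\geq 0\text{ or }y\geq s\}),\qquad B=H_*(C\{x\geq 0\})=HF^+(S^3).
\]
These carry the Maslov grading, and $P(B)=1/(1-t^2)=1+t^2+t^4+\dotsb$. There are surjections $v_s,h_s\colon A_s\to B$ of degrees $0$ and $-2s$ respectively, with $\dim\ker h_{-s}=\dim\ker v_s<\infty$. The kernel of $v_s$ is $H_*(C\{x<0,\,y\geq s\})$. By genus detection \cite{OSgenus}, this vanishes for $s\geq g(K)$ and is a copy of $\widehat{HFK}(K,g(K))\neq 0$ for $s=g(K)-1$. Define
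\[
R_s(t)=\begin{cases}P(\ker v_s)&\text{if } s\geq 0,\\ P(\ker h_s)&\text{if } s<0.\end{cases}
\]
Thus the $R_s$ are Laurent polynomials with non-negative coefficients, and
\begin{equation}\label{eq:genus}
g(K)=\min\{g\geq 0 : R_s=0\text{ whenever }|s|\geq g\}.
\end{equation}

Now let $p>q\geq 2$ be coprime. The \spinc-structures on $S^3_K(p/q)$ are labelled by $\Z/p\Z$ as in \cite{OSrational}. Conjugation preserves the graded group $HF^+$ and acts on labels by $i\mapsto q-1-i$ \cite[Lemma~2.2]{LiNi}. For $0\leq i<p$, let $\gamma(i)$ be the $d$-invariant of the lens space $S^3_U(p/q)$ in the \spinc-structure $i$. By \cite[Proposition~4.8]{OSabsolute},
\begin{equation}\label{eq:lens}
\gamma(i)=\frac{(p+q-1-2i)^2}{4pq}-e(i)\qquad(0\leq i<p),
\end{equation}
where $e(i)-\frac14$ is a $d$-invariant of a lens space of order $q$. All that matters for us is that $e(i)$ lies in a finite subset of $\Q$ depending only on $q$. Extend $\gamma$ to $\Z$ by the rule
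\begin{equation}\label{eq:shift}
\gamma(n+p)=\gamma(n)+2\lfloor n/q\rfloor.
\end{equation}
Note that $\gamma$ does not depend on $K$, and that $\gamma(n)\to\infty$ as $|n|\to\infty$. With this notation the mapping cone formula of Ozsv\'ath and Szab\'o reads as follows. The surjectivity statement is \cite[Lemma~2.8]{NiWu}.

\begin{thm}\cite[Theorem~1.1 and Section~7.2]{OSrational}\label{thm:cone}
For $i\in\Z/p\Z$, consider the grading-preserving map
\[
\bigoplus_{n\equiv i \bmod p}A_{\lfloor n/q\rfloor}[\gamma(n)]\longrightarrow\bigoplus_{n\equiv i\bmod p}B[\gamma(n)]
\]
which sends the summand indexed by $n$ to the summands indexed by $n$ and $n+p$, via $v_{\lfloor n/q\rfloor}$ and $h_{\lfloor n/q\rfloor}$ respectively. This map is surjective, and its kernel is isomorphic to $HF^+(S^3_K(p/q),i)$ as a $\Q$-graded vector space.
\end{thm}

This kernel is described in detail in \cite{NiZhang, Gainullin}. We only need its dimension in each grading.

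\begin{lem}\label{lem:series}
For $0\leq i<p$ we have
\[
P\big(HF^+(S^3_K(p/q),i)\big)=\frac{t^{\gamma(i)}}{1-t^2}+E_i(t),\quad\text{where}\quad E_i(t)=\sum_{n\equiv i\bmod p}t^{\gamma(n)}R_{\lfloor n/q\rfloor}(t).
\]
\end{lem}
\begin{proof}
Since $v_s$ and $h_s$ are surjective, \eqref{eq:shift} gives
\[
P\big(A_{\lfloor n/q\rfloor}[\gamma(n)]\big)=t^{\gamma(n)}R_{\lfloor n/q\rfloor}+\begin{cases}P(B[\gamma(n)])&\text{if }n\geq 0,\\ P(B[\gamma(n+p)])&\text{if }n<0.\end{cases}
\]
Sum over $n\equiv i \bmod p$. On the right, $P(B[\gamma(i)])$ occurs twice and every other $P(B[\gamma(n)])$ with $n\equiv i$ occurs once. The sum is finite in each grading because $\gamma(n)\to\infty$. By Theorem~\ref{thm:cone}, it remains to subtract $\sum_{n\equiv i}P(B[\gamma(n)])$.
\end{proof}

Each $E_i$ is a finite sum of rational powers of $t$ with non-negative coefficients, and we read its index modulo $p$. Lemma~\ref{lem:series} exhibits $E_i$ as the difference between the Poincar\'e series for $K$ and for $U$, so conjugation gives $E_i=E_{q-1-i}$.

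\subsection{Recovering the genus}
Fix a non-trivial knot $K$ of genus $g$ and an integer $q\geq 3$, and assume that $p\geq 4gq$. By \eqref{eq:genus}, $R_{\lfloor n/q\rfloor}$ vanishes unless $n$ belongs to the interval
\[
W=\{qk+r : |k|<g,\ 0\leq r<q\}.
\]
The elements of $W$ are distinct modulo $p$. Given a second knot $K'$, we write $R'_s$ and $E'_i$ for the corresponding invariants of $K'$.

\begin{lem}\label{lem:labels}
Suppose that $S^3_{K'}(p/q)\cong S^3_K(p/q)$. If $p$ exceeds a constant depending only on $K$ and $q$, then $E'_i=E_i$ for all $i$.
\end{lem}
\begin{proof}
First let $0\leq i<gq$. The homeomorphism matches the label $i$ for $K$ with some label $j$ for $K'$. Replacing $j$ by its conjugate if necessary, we have $0\leq j\leq (p+q-1)/2$ and
\[
\frac{t^{\gamma(i)}}{1-t^2}+E_i=\frac{t^{\gamma(j)}}{1-t^2}+E'_j.
\]
The terms of high degree show that $\gamma(i)-\gamma(j)=2m$ for some integer $m$. If $m>0$, then $E_i=E'_j+t^{\gamma(j)}(1+t^2+\dots+t^{2m-2})$. So in all cases $m\leq E_i(1)\leq M$, where $M=q\sum_s R_s(1)$. By \eqref{eq:lens},
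\begin{equation}\label{eq:difference}
2m=\frac{(j-i)(p+q-1-i-j)}{pq}+e(j)-e(i).
\end{equation}
Since $p+q-1-i-j\geq p/2-gq\geq p/4$, either $j\leq i$ or $j-i\leq 4q\,(2M+e(i)-e(j))$. Hence $j$, like $i$, is bounded in terms of $K$ and $q$ alone. Now rewrite \eqref{eq:difference} as
\[
\frac{(j-i)(i+j+1-q)}{pq}=\frac{j-i}{q}+e(j)-e(i)-2m.
\]
The right side lies in $\frac1N\Z$ for some integer $N$ depending only on $q$. The numerator on the left is bounded, so for large $p$ the left side has absolute value less than $1/N$ and must vanish. Thus $j$ is either $i$ or its conjugate $q-1-i$. In both cases $HF^+(S^3_K(p/q),i)$ and $HF^+(S^3_{K'}(p/q),i)$ have the same Poincar\'e series, and so $E'_i=E_i$.

Every element of $W$ has the form $i$ or $q-1-i$ with $0\leq i<gq$, so $E'_n=E_n$ for all $n\in W$. For the remaining residues $i$ we have $E_i=0$. Summing Lemma~\ref{lem:series} over all \spinc-structures gives $\sum_i E'_i=\sum_i E_i$, so the remaining $E'_i$ add up to zero. As their coefficients are non-negative, they all vanish.
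\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Mirroring both knots changes the sign of $p$ and preserves their genera, so we may assume that $p>0$. Take $p$ large enough for Lemma~\ref{lem:labels} to apply. By \eqref{eq:genus}, it suffices to show that $R'_s=R_s$ for all $s$.

We first put $t=1$. For any $p$th root of unity $\zeta$,
\[
\sum_{i=0}^{p-1}\zeta^iE_i(1)=(1+\zeta+\dots+\zeta^{q-1})\sum_{s\in\Z}R_s(1)\,\zeta^{qs},
\]
and likewise for $K'$. Since $p$ and $q$ are coprime, the first factor on the right is non-zero and $\zeta^q$ ranges over all $p$th roots of unity. Therefore $\sum_s R'_s(1)z^s\equiv\sum_s R_s(1)z^s$ modulo $z^p-1$. By non-negativity, $R'_s=0$ unless $s=k+jp$ for some $|k|<g$ and $j\in\Z$. Equivalently, $R'_{\lfloor n/q\rfloor}=0$ unless $n\in W+pq\Z$.

Fix $k$ with $|k|<g$ and let $qk\leq n<qk+q$. As the elements of $W$ are distinct modulo $p$, the equation $E_n=E'_n$ now reads
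\begin{equation}\label{eq:block}
t^{\gamma(n)}R_k(t)=\sum_{j\in\Z}t^{\gamma(n+jpq)}R'_{k+jp}(t).
\end{equation}
For any integer $u$, the numbers $u+lp$ with $0\leq l<q$ represent each residue modulo $q$ once, so \eqref{eq:shift} gives
\[
\gamma(u+pq)-\gamma(u)=2\sum_{l=0}^{q-1}\left\lfloor\frac{u+lp}{q}\right\rfloor=2u+(p-1)(q-1).
\]
It follows that $\gamma(n+jpq)=\gamma(n)+2jn+c_j$ for integers $c_j$ independent of $n$. Dividing \eqref{eq:block} by $t^{\gamma(n)}$ and putting $t=2$, we obtain
\[
R_k(2)=\sum_{j\in\Z}a_j4^{jn},\quad\text{where}\quad a_j=2^{c_j}R'_{k+jp}(2)\geq 0.
\]
Because $q\geq 3$, this holds for $n=qk$, $qk+1$ and $qk+2$. Taking the second difference in $n$ yields
\[
0=\sum_{j\in\Z}a_j4^{jqk}(4^j-1)^2.
\]
Hence $a_j=0$, and so $R'_{k+jp}=0$, for all $j\neq 0$. Then \eqref{eq:block} says that $R'_k=R_k$. Since $k$ was arbitrary, $R'_s=R_s$ for all $s$.
\end{proof}

\subsection{Slope lengths}
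Let $J\subseteq S^3$ be a hyperbolic knot. The maximal cusp of its complement is bounded by a Euclidean torus, of area $A$ say. Write $\ell_J(\sigma)$ for the length of a slope $\sigma$ on this torus. The {\em normalised length} of $\sigma$ is $\ell_J(\sigma)/\sqrt{A}$. We use two general theorems on Dehn filling, which we state only for knots. The first is part of Thurston's hyperbolic Dehn surgery theorem; see \cite[Theorem~2.1]{LackenbyChar} for this formulation.

\begin{thm}\cite{ThurstonNotes}\label{thm:Thurston}
For every hyperbolic knot $K$ there is $\varepsilon>0$ such that, for all but finitely many slopes $p/q$, the manifold $S^3_K(p/q)$ is hyperbolic and the core of the filling torus is its only primitive closed geodesic of length less than $\varepsilon$.
\end{thm}

The second, due to Hodgson and Kerckhoff, is uniform in the knot. An explicit version is given by \cite[Theorem~5.17 and Corollary~6.13]{FPS}.

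\begin{thm}\cite{HKuniversal, HKshape}\label{thm:HK}
For every $\varepsilon>0$ there is $L>0$ with the following property. If $\sigma$ is a slope of normalised length at least $L$ on any hyperbolic knot $J$, then $S^3_J(\sigma)$ has a hyperbolic metric in which the core of the filling torus is a geodesic of length less than $\varepsilon$.
\end{thm}

To apply Theorem~\ref{thm:HK} we use the area estimate of Cooper and Lackenby \cite[Lemma~2.1]{CooperLackenby}, in the same way as \cite{McCoyHyp}.

\begin{lem}\label{lem:length}
On a hyperbolic knot $J$, the slope $p/q$ has normalised length at least
\[
\max\left\{\frac{q}{6},\ \frac{|p|}{12\,g(J)}\right\}.
\]
\end{lem}
\begin{proof}
Two slopes $\sigma$ and $\tau$ with intersection number $\Delta$ span a parallelogram of area $A\Delta$, so $\ell_J(\sigma)\ell_J(\tau)\geq A\Delta$. Since $A\geq\sqrt3>1$ \cite{Adams}, the normalised length of $\sigma$ is at least $\Delta/\ell_J(\tau)$. The meridian meets $p/q$ in $q$ points and has length at most $6$ by the 6-theorem \cite{Agol, LackenbyWord}. The longitude meets $p/q$ in $|p|$ points and has length at most $6(2g(J)-1)$ by \cite[Theorem~5.1]{Agol}. Take $\tau$ to be each of these in turn.
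\end{proof}

\subsection{Satellite knots}
The following well-known reduction, a version of which appears in \cite{McCoyHyp}, allows us to replace the second knot by a hyperbolic one.

\begin{lem}\label{lem:satellite}
Suppose that $S^3_{K'}(p/q)$ is hyperbolic and $q\geq 2$. Then $S^3_{K'}(p/q)\cong S^3_J(p/q')$ for some hyperbolic knot $J$ with $g(J)\leq g(K')$ and some $q'\geq q$ coprime to $p$, where $J=K'$ if $q'=q$.
\end{lem}
\begin{proof}
Neither the unknot nor a torus knot has a hyperbolic surgery \cite{Moser}, so $K'$ is hyperbolic or a satellite \cite{ThurstonBull}. In the first case take $J=K'$ and $q'=q$. In the second, choose a non-trivial companion $J$ of $K'$ which is not itself a satellite, and let $T$ be the corresponding essential torus in the exterior of $K'$.

The torus $T$ compresses in both $S^3$ and $S^3_{K'}(p/q)$, and these fillings are at distance $q\geq 2$. An essential torus which compresses in two fillings at distance greater than one cobounds a cable space with the boundary \cite[Theorem~2.0.1]{CGLS}. Thus $K'$ is the $(r,w)$-cable of $J$ for some winding number $w\geq 2$, and $g(K')\geq w\,g(J)$ \cite{Schubert}. After a non-integer surgery on such a cable, $T$ compresses only if $|p-qrw|=1$, and in that case $S^3_{K'}(p/q)\cong S^3_J(p/(qw^2))$ \cite[Lemma~7.2 and Corollary~7.3]{Gordon}. We may therefore take $q'=qw^2>q$. Finally, $J$ has a hyperbolic surgery and is not a satellite, so it is hyperbolic.
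\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Choose $\varepsilon$ for $K$ as in Theorem~\ref{thm:Thurston}, and then $L$ as in Theorem~\ref{thm:HK}. Among the slopes $p/q$ with $q\geq 3$, discard the exceptions in Theorem~\ref{thm:Thurston} and those which satisfy both
\[
q<6L\quad\text{and}\quad |p|<\max\{p_0(K,q),\,12L\,g(K)\}.
\]
Only finitely many slopes have been discarded. Let $p/q$ be one of the others, and suppose that $S^3_{K'}(p/q)\cong S^3_K(p/q)$. This manifold is hyperbolic, so we may take $J$ and $q'$ as in Lemma~\ref{lem:satellite}.

If $q\geq 6L$, then $q'\geq 6L$. Otherwise Theorem~\ref{thm:genus} gives $g(J)\leq g(K')=g(K)$, and so $|p|\geq 12L\,g(J)$. In both cases Lemma~\ref{lem:length} shows that the slope $p/q'$ on $J$ has normalised length at least $L$. Hence the core of $S^3_J(p/q')$ is a geodesic of length less than $\varepsilon$.

By Mostow rigidity there is an orientation-preserving isometry $S^3_J(p/q')\to S^3_K(p/q)$, and by the choice of $\varepsilon$ it takes core to core. It therefore induces an orientation-preserving homeomorphism from the exterior of $J$ to that of $K$ which takes the slope $p/q'$ to the slope $p/q$. By the theorem of Gordon and Luecke \cite{GordonLuecke}, this homeomorphism takes meridian to meridian. Thus $J=K$, and comparing intersection numbers with the meridians gives $q'=q$. Lemma~\ref{lem:satellite} now shows that $K'=J=K$, so $p/q$ is characterising for $K$. \qed

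\end{document}
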